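\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wto}{\xrightarrow{w}}

\title{On Critical Points of Random Polynomials:\\ A Short Proof of Reddy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two sequences of complex numbers that have the same limiting empirical measure and differ in infinitely many terms. Let a fair coin decide which sequence supplies the $k$-th zero of a polynomial. Reddy proved, under a logarithmic growth condition, that the critical points then have the same limiting measure as the zeros. We give a short proof that needs no growth condition. Its main step is a deterministic inequality, which holds because a rational function of degree $n$ covers the plane at most $n$ times. No logarithmic potentials or tightness estimates are used. Kabluchko's theorem on i.i.d.\ zeros and Reddy's theorem on generalized derivatives follow in a few more lines.
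\end{abstract}

\section{Introduction}

The zeros of a polynomial determine its critical points, and the Gauss--Lucas theorem places the latter in the convex hull of the former. Within the hull the two sets may look quite different, even when the degree is large. One expects this to be exceptional, and a way to test the expectation is to make the zeros random.

Pemantle and Rivin, in \cite{PR13}, conjectured that for i.i.d.\ zeros the two empirical measures have a common limit. Kabluchko \cite{Kab15} proved this in probability, and Angst, Malicet and Poly \cite{AMP24} proved it almost surely. For i.i.d.\ zeros, Zhu \cite{Zhu26} has recently extended the result to $o(n)$ derivatives; see also \cite{ANP26,Jal26}. In another direction, Reddy showed that much less randomness suffices: infinitely many coin tosses are enough, however sparsely they occur. This is Theorem 2.3.7 of the thesis \cite{Red15}, the main result of its part on polynomials, and it is the theorem we prove here. It appears also in \cite{Red16}, and Byun, Lee and Reddy \cite{BLR22} extended it to derivatives of fixed order.

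The proofs in \cite{Red15,Red16,BLR22} follow Kabluchko's. With $L_n=P_n'/P_n$, they show that $\frac1n\log|L_n(z)|$ tends to $0$ in probability for almost every $z$, using the Borel--Cantelli lemma and the Kolmogorov--Rogozin inequality. They next prove that the integrals of $\frac1{n^2}\log^2|L_n|$ over discs are tight. This is the longest step, and the one that uses the growth condition. A lemma of Tao and Vu then joins the two facts. For i.i.d.\ zeros, \cite{AMP24} argues instead with Jensen's formula for almost every M\"obius image of the disc, and \cite{Zhu26} with compactness of subharmonic functions.

We work with $L_n'/L_n$ in place of $\log|L_n|$. It is a sum of terms $\pm1/(z-a)$, whose integrals over a set of small area are small wherever $a$ lies. Hence neither tightness nor a growth condition is needed. On the set where $|L_n|$ is neither very small nor very large, the substitution $w=L_n(z)$ bounds the integral of $|L_n'/L_n|^2$ in one line.

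\subsection{Outline}
\begin{itemize}
\item In Section \ref{sec:results} we fix the notation, look at two deterministic examples, state the results and deduce a corollary for independent zeros.
\item In Section \ref{sec:proofs} we prove the theorems. The whole proof of Reddy's theorem is in Sections \ref{sec:outline} and \ref{sec:main}.
\end{itemize}
The independent part of \cite{Red15} on products of random matrices is not considered here.

\section{Critical points of random polynomials}\label{sec:results}

\subsection{Introduction}
We write $m$ for Lebesgue measure on $\C$ and $\dbar=\frac12(\partial_x+i\partial_y)$. As in \cite{Red15}, $Z(P)$ lists the zeros of a polynomial $P$ with multiplicity, and $\M(P)$ is their empirical probability measure.

\begin{definition}
Let $\mu$ be a probability measure on $\C$. A sequence $\{a_k\}_{k\ge1}$ is \emph{$\mu$-distributed} if $\frac1n\sum_{k\le n}\delta_{a_k}\wto\mu$, where $\wto$ denotes weak convergence. It is \emph{log-Ces\`aro bounded} if $\sup_n\frac1n\sum_{k\le n}\log_+|a_k|<\infty$.
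\end{definition}

The weak topology on probability measures is generated by countably many of the maps $\nu\mapsto\int f\,d\nu$ with $f\in C_c^\infty(\C)$. So to prove $\nu_n\wto\mu$ almost surely, or in probability, it suffices to prove $\int f\,d\nu_n\to\int f\,d\mu$ in the same sense for each such $f$.

\subsection{Critical points of a sequence of deterministic polynomials.}
\begin{eg}
The zeros of $P_n(z)=z^n-1$ spread evenly over the unit circle, while every critical point is $0$. Here $P_n'/P_n=nz^{n-1}/(z^n-1)$ is exponentially small at each point of the open unit disc.
\end{eg}

Smallness of $P_n'/P_n$ is the only obstruction. Lemma \ref{lem:area} and \eqref{eq:large} below show that zeros and critical points have the same limiting measure whenever $\{|P_n'/P_n|<n^{-2}\}$ meets each compact set in an area tending to $0$.

\begin{eg}
For $P_n(z)=(z^{n+1}-1)/(z-1)$, the function $P_n'/P_n$ tends to $1/(1-z)$ inside the unit circle and to $\infty$ outside. So the critical points also spread evenly over the circle. In \cite{Red15} this is obtained from the Erd\H{o}s--Tur\'an inequality.
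\end{eg}

\subsection{Critical points of random polynomials.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\{a_k\}_{k\ge1}$ and $\{b_k\}_{k\ge1}$ be complex sequences with $a_k\ne b_k$ for infinitely many $k$. Let $\xi_1,\xi_2,\dots$ be independent, with $\xi_k$ equal to $a_k$ or $b_k$ according to a fair coin, and put $P_n(z)=\prod_{k=1}^n(z-\xi_k)$. Then for every $f\in C_c^\infty(\C)$,
\begin{equation}\label{eq:main}
\E\left|\int f\,d\M(P_n')-\int f\,d\M(P_n)\right|\longrightarrow0 .
\end{equation}
If both sequences are $\mu$-distributed, then $\M(P_n)\wto\mu$ almost surely and $\M(P_n')\wto\mu$ in probability.
\end{theorem}

Reddy's theorem is the last sentence, under the further assumption that both sequences are log-Ces\`aro bounded. The thesis leaves open whether that assumption is necessary, and it is retained in \cite{Red16,BLR22}. Theorem \ref{thm:main} shows that it can be dropped.

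\begin{corollary}\label{cor:indep}
Let $X_1,X_2,\dots$ be independent complex random variables with laws $\mu_1,\mu_2,\dots$, and put $P_n(z)=\prod_{k=1}^n(z-X_k)$. Suppose that $\frac1n\sum_{k\le n}\mu_k\wto\mu$ and that
\[
\sum_{k\ge1}\Big(1-\max_{x\in\C}\mu_k(\{x\})\Big)=\infty .
\]
Then $\M(P_n)\wto\mu$ almost surely and $\M(P_n')\wto\mu$ in probability.
\end{corollary}

\begin{remark}
Taking $\mu_k=\mu$ gives Kabluchko's theorem \cite{Kab15} in full, since the excluded case of a point mass is trivial. The corollary also covers a biased coin, as in \cite[Proposition 2.3.11]{Red15}.
\end{remark}

The same method treats generalized derivatives.

\begin{theorem}\label{thm:gen}
Let $\{z_k\}_{k\ge1}$ be any complex sequence. Let $c_1,c_2,\dots$ be i.i.d.\ complex random variables, not almost surely constant, with $\E|c_1|<\infty$. Put
\[
P_n(z)=\prod_{k=1}^n(z-z_k),\qquad L_n(z)=\sum_{k=1}^n\frac{c_k}{z-z_k},\qquad Q_n=P_nL_n .
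\]
Then $\Pr(Q_n\equiv0)\to0$, and for every $f\in C_c^\infty(\C)$,
\[
\frac1n\Big(\sum_{\eta\in Z(Q_n)}f(\eta)-\sum_{k=1}^nf(z_k)\Big)\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

In other words, $\frac1n\Delta\log|L_n|\to0$ in probability in the sense of distributions. This is \cite[Theorem 2.3.13]{Red15} without its two conditions on the location of the $z_k$. That $c_1$ is not constant is used in the proof given there as well.

\subsection{Proof of Corollary \ref{cor:indep}.}\label{sec:cor}
We use the conditioning device of \cite[Section 2.4]{Red15}. Let $\{a_k\}$ and $\{b_k\}$ be independent copies of $\{X_k\}$, and let $\xi_k$ be $a_k$ or $b_k$ according to independent fair coins. Then $\{\xi_k\}$ has the law of $\{X_k\}$. Since
\[
\Pr(a_k\ne b_k)=1-\sum_x\mu_k(\{x\})^2\ge1-\max_x\mu_k(\{x\}),
\]
the second Borel--Cantelli lemma shows that, almost surely, $a_k\neq b_k$ infinitely often. Thus \eqref{eq:main} holds conditionally on the two copies, and by bounded convergence it holds unconditionally. Finally, $\int f\,d\M(P_n)\to\int f\,d\mu$ almost surely, by the strong law for the independent, uniformly bounded variables $f(X_k)$. \qed

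\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gen}.}\label{sec:proofs}

\subsection{Outline of proofs.}\label{sec:outline}
Fix $f\in C_c^\infty(\C)$ and let $K$ be its support. In Theorem \ref{thm:main} put $L_n=P_n'/P_n$. For each theorem we shall check two statements as $n\to\infty$:
\begin{align}
&\E\,m\{z\in K:|L_n(z)|>n^{2}\}\longrightarrow0,\tag{B1}\label{B1}\\
&\E\,m\{z\in K:|L_n(z)|<n^{-2}\}\longrightarrow0.\tag{B2}\label{B2}
\end{align}
Lemma \ref{lem:area} shows that they suffice. Its proof uses three facts from calculus. The first is the Cauchy--Pompeiu formula \cite[Lemma 20.3]{Rud87},
\begin{equation}\label{eq:CP}
f(a)=-\frac1\pi\int_\C\frac{\dbar f(z)}{z-a}\,dm(z),\qquad a\in\C .
\end{equation}
The second is the change of variables formula. If a non-constant rational function $L$ takes each non-zero value at most $n$ times, then for Borel $g\ge0$,
\begin{equation}\label{eq:cov}
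\int_\C g(L(z))\,|L'(z)|^2\,dm(z)\le n\int_\C g(w)\,dm(w).
\end{equation}
Indeed, off a finite set $L$ is a local diffeomorphism with Jacobian $|L'|^2$. The third is that for every $a\in\C$ and every Borel set $E$ of finite area,
\begin{equation}\label{eq:kernel}
\int_E\frac{dm(z)}{|z-a|}\le8\sqrt{m(E)} .
\end{equation}
For this we may assume $r=\sqrt{m(E)}>0$. The disc $|z-a|<r$ contributes at most $2\pi r$, and the rest of $E$ at most $m(E)/r=r$.

\begin{lemma}\label{lem:area}
Let $P$ be a polynomial of degree $n\ge2$, let $Q\not\equiv0$ be a polynomial of smaller degree, and put $L=Q/P$. Let $B$ be the set of $z\in K$ at which $|L(z)|\notin[n^{-2},n^2]$. Then
\[
\frac1n\Big|\sum_{\eta\in Z(Q)}f(\eta)-\sum_{\xi\in Z(P)}f(\xi)\Big|
\le\|\dbar f\|_\infty\left(2\sqrt{\frac{m(K)\log n}{n}}+6\sqrt{m(B)}\right).
\]
\end{lemma}

\begin{proof}
Off a finite set we have
\begin{equation}\label{eq:logder}
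\frac{L'(z)}{L(z)}=\sum_{\eta\in Z(Q)}\frac1{z-\eta}-\sum_{\xi\in Z(P)}\frac1{z-\xi}.
\end{equation}
So, by \eqref{eq:CP}, the left side of the claimed inequality is at most $\frac{1}{\pi n}\|\dbar f\|_\infty\int_K|L'/L|\,dm$. We split $K$ into $B$ and $K\setminus B$.

There are fewer than $2n$ terms in \eqref{eq:logder}, so \eqref{eq:kernel} gives
\[
\int_B|L'/L|\,dm\le16\,n\sqrt{m(B)} .
\]

For $w\ne0$ the polynomial $Q-wP$ has degree $n$, so $L$ takes the value $w$ at most $n$ times. By \eqref{eq:cov},
\[
\int_{K\setminus B}\frac{|L'|^2}{|L|^2}\,dm\le n\int_{n^{-2}\le|w|\le n^2}\frac{dm(w)}{|w|^2}=8\pi n\log n .
\]
The Cauchy--Schwarz inequality now gives $\int_{K\setminus B}|L'/L|\,dm\le\sqrt{8\pi\, m(K)\,n\log n}$. Add the two bounds, and note that $\sqrt{8/\pi}<2$ and $16/\pi<6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
The next lemma will give \eqref{B2}. Its proof is Erd\H{o}s's argument for the Littlewood--Offord problem \cite{Erd45}, together with Lubell's proof of Sperner's theorem \cite{Lub66}.

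\begin{lemma}\label{lem:small}
Let $Y_1,Y_2,\dots$ be independent, with $Y_k$ equal to $u_k\in\C$ or $v_k\in\C$ according to a fair coin. If $u_k\ne v_k$ for infinitely many $k$, then $\Pr(|Y_1+\dots+Y_n|<n^{-2})\to0$.
\end{lemma}

\begin{proof}
Multiplying all the variables by $i$ if necessary, and exchanging $u_k$ with $v_k$ where necessary, we may assume that $\Re u_k>\Re v_k$ for infinitely many $k$. Fix a set $I$ of $\ell$ such indices. Take $n\ge\max I$ so large that $\Re(u_k-v_k)\ge2n^{-2}$ for all $k\in I$, and condition on the $Y_k$ with $k\notin I$. The sum is then a function of $A=\{k\in I:Y_k=u_k\}$, which is a uniformly random subset of $I$.

Let $\mathcal F$ be the family of those $A$ for which the sum has modulus less than $n^{-2}$. Enlarging $A$ raises the real part of the sum by at least $2n^{-2}$, so no member of $\mathcal F$ contains another. Hence in a uniformly random ordering of $I$ at most one member of $\mathcal F$ is an initial segment. A given $A$ is an initial segment with probability $\binom{\ell}{|A|}^{-1}\ge\binom{\ell}{\lfloor\ell/2\rfloor}^{-1}$, so $|\mathcal F|\le\binom{\ell}{\lfloor\ell/2\rfloor}$.

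For all large $n$, the probability in the lemma is therefore at most $2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}$. This bound tends to $0$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $L_n(z)=\sum_{k\le n}1/(z-\xi_k)$. Markov's inequality and \eqref{eq:kernel} give, whatever the zeros are,
\begin{equation}\label{eq:large}
m\{z\in K:|L_n(z)|>n^2\}\le\frac1{n^2}\int_K|L_n|\,dm\le\frac{8\sqrt{m(K)}}{n},
\end{equation}
which proves \eqref{B1}. For each $z$ outside the countable set $\{a_k,b_k:k\ge1\}$, Lemma \ref{lem:small} applies to $Y_k=1/(z-\xi_k)$ and gives $\Pr(|L_n(z)|<n^{-2})\to0$. Integrating over $K$ proves \eqref{B2}, by Fubini's theorem and bounded convergence.

Apply Lemma \ref{lem:area} to $P=P_n$ and $Q=P_n'$, and call the exceptional set $B_n$. By \eqref{B1} and \eqref{B2}, $\E\,m(B_n)\to0$. Normalizing the sum over the critical points by $n-1$ instead of $n$ changes it by at most $\|f\|_\infty/n$. So, by Jensen's inequality, the expectation in \eqref{eq:main} is at most
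\[
\frac{\|f\|_\infty}{n}+\|\dbar f\|_\infty\left(2\sqrt{\frac{m(K)\log n}{n}}+6\sqrt{\E\,m(B_n)}\right)\longrightarrow0 .
\]

Finally, suppose that both sequences are $\mu$-distributed. The $f(\xi_k)$ are independent and uniformly bounded, with means $\frac12(f(a_k)+f(b_k))$. The strong law gives $\int f\,d\M(P_n)\to\int f\,d\mu$ almost surely. By \eqref{eq:main}, $\int f\,d\M(P_n')\to\int f\,d\mu$ in probability.
\end{proof}

\begin{remark}
The plan of bounding $|L_n|$ crudely from above, and from below by anti-concentration, is that of \cite{Kab15,Red15}. The simplification comes from Lemma \ref{lem:area}, which we have not seen elsewhere, although its ingredients are known. Combining the Cauchy--Schwarz inequality with \eqref{eq:cov} is the classical length--area method \cite{Hay94}; see \cite{BK22} for area integrals of derivatives of rational functions. The identity \eqref{eq:logder} is used to compare zeros with critical points in \cite{Tao22}. Cauchy transforms are used for random zeros in \cite{PR13,Jal26}, under regularity assumptions on their law. A bound like \eqref{eq:large} appears in \cite[Lemma 2.1]{Zhu26}.
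\end{remark}

\subsection{Proof of Theorem \ref{thm:gen}}
As in \eqref{eq:large}, the expectation in \eqref{B1} is at most $8\,\E|c_1|\sqrt{m(K)}/n$. For \eqref{B2}, obtain $\{c_k\}$ by tossing coins between two independent copies of itself, as in Section \ref{sec:cor}. Since $c_1$ is not constant, the copies almost surely differ infinitely often. Fix $z\notin\{z_k:k\ge1\}$ and apply Lemma \ref{lem:small} to $Y_k=c_k/(z-z_k)$, conditionally on the copies. Bounded convergence gives $\Pr(|L_n(z)|<n^{-2})\to0$. This implies that $\Pr(Q_n\equiv0)\to0$, and integrating over $K$ gives \eqref{B2}. Lemma \ref{lem:area}, applied to $P_n$ and $Q_n$ on the event $Q_n\not\equiv0$, finishes the proof. \qed

\end{document}
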